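\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\dw}{d_{\mathcal{W}_p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Local Wasserstein rigidity over geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider isometries between open subsets of $p$-Wasserstein spaces, $1<p<\infty$, over complete separable geodesic spaces without one-dimensional open pieces. We prove that every such isometry with connected domain extends to a global one. The extension is a push-forward, composed with a barycentric rotation if $p=2$. In particular, an arbitrarily small ball of the Wasserstein space determines the whole base space. For separable Banach spaces of dimension at least two this gives a Wasserstein version of Mankiewicz's theorem, with no assumption on the norm.
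\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $1<p<\infty$ and let $(X,d)$ be a complete separable metric space. The $p$-Wasserstein space $\Wp(X)$ consists of the Borel probability measures on $X$ with finite $p$-th moment. Its metric is
$$
\dw(\mu,\nu)=\Big(\min_{\pi}\int_{X\times X}d(x,y)^p\,d\pi(x,y)\Big)^{1/p},
$$
where $\pi$ runs over the couplings, or transport plans, between $\mu$ and $\nu$. We refer to \cite{Villani} for the basic theory. By an isometry we always mean a distance-preserving bijection.

An isometry $f:X\to Y$ induces an isometry $f_\#:\Wp(X)\to\Wp(Y)$ by push-forward, and $\Wp(X)$ is called isometrically rigid if all of its self-isometries arise in this way. Kloeckner \cite{K} discovered that $\mathcal W_2(\R^n)$ is not rigid. His construction, as extended in \cite{CGKS}, applies to a product $X=X_0\times_2H$ with a Hilbert space $H$, in which squared distances add. If $\beta_\mu$ is the barycentre of the $H$-marginal of $\mu$ and $Q$ is an orthogonal transformation of $H$, then the \emph{barycentric rotation}
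$$
\mathcal R_Q(\mu)=\big((x_0,h)\mapsto (x_0,\beta_\mu+Q(h-\beta_\mu))\big)_\#\mu
$$
is an isometry of $\mathcal W_2(X)$.

Rigidity was subsequently proved in negative and in positive curvature \cite{BK,SR}, and for $p\neq2$ over the line and over Hilbert spaces \cite{GTV1,GTV2}. Balogh, Str\"oher, Titkos and Virosztek proved it for $p\ne2$ over $\R^n$ with a smooth strictly convex norm \cite{BSTV}, and also over generic compact spaces \cite{BSTV2}. Very recently Lenze \cite{L2}, building on \cite{L1} and on joint work with Alattar and Che \cite{ACL}, settled the problem for all geodesic spaces: except on $\mathcal W_2(\R)$, push-forwards and barycentric rotations generate all isometries.

These are theorems of Mazur--Ulam type, since they concern maps defined on the entire space. For normed spaces much more is true. By a theorem of Mankiewicz \cite{M}, an isometry between connected open subsets is already the restriction of a global isometry. In this paper we ask whether Wasserstein rigidity is a local phenomenon in the same sense. The proofs cited above go through Dirac masses and two-point measures, and a small ball in $\Wp(X)$ will usually contain neither. Nor does it suffice to look at the tangent space at one point: for $p=2$, at a smooth positive density on a closed manifold, it is a Hilbert space whatever the manifold.

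We call $X$ \emph{thick} if it is a complete separable geodesic space with more than one point in which every geodesic segment has empty interior. This only excludes spaces that have an open subset isometric to an interval. Separable Banach spaces and their closed convex subsets, complete connected Riemannian and reversible Finsler manifolds, finite-dimensional Alexandrov spaces, and Carnot groups with their Carnot--Carath\'eodory metrics are all thick as soon as their dimension is at least two. No local compactness is assumed, and geodesics need not be unique, non-branching or extendable. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $X$ and $Y$ be thick. Let $\Phi:U\to V$ be an isometry from a non-empty connected open set $U\subset\Wp(X)$ onto an open set $V\subset\Wp(Y)$. Then $\Phi$ extends uniquely to an isometry of $\Wp(X)$ onto $\Wp(Y)$. Moreover, there is an isometry $f:X\to Y$ such that
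\begin{enumerate}
\item $\Phi=f_\#$ on $U$, if $p\neq2$;
\item $\Phi=f_\#\circ\mathcal R_Q$ on $U$ for some splitting $X=X_0\times_2H$, possibly with $H=\{0\}$, and some orthogonal transformation $Q$ of $H$, if $p=2$.
\end{enumerate}
\end{theorem}

Balls in $\Wp(X)$ are connected, and $\mathcal R_Q$ moves each individual measure by an isometry of $X$. Hence the geometry near a single measure determines both the base space and the measure.

\begin{corollary}\label{cor:germ}
Let $1<p<\infty$, let $X$ and $Y$ be thick, and let $\mu\in\Wp(X)$, $\nu\in\Wp(Y)$. There is an isometry between open neighbourhoods of $\mu$ and $\nu$ sending $\mu$ to $\nu$ if and only if $\nu=f_\#\mu$ for an isometry $f$ of $X$ onto $Y$.
\end{corollary}

For example, all flat $2$-tori are locally isometric, but the Wasserstein spaces over two non-isometric ones have no isometric open subsets. Together with the Mazur--Ulam theorem, Theorem \ref{thm:main} also gives the following local form of the results of \cite{BSTV} for $p>1$.

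\begin{corollary}\label{cor:normed}
Let $1<p<\infty$ and let $E,F$ be separable real Banach spaces of dimension at least two. If $p=2$, assume that $E$ does not split off a non-zero Hilbert factor. Then every isometry from a non-empty connected open subset of $\Wp(E)$ onto an open subset of $\Wp(F)$ is the push-forward by an affine isometry of $E$ onto $F$.
\end{corollary}

Some hypothesis on the base spaces is needed. Over the two-point space $\{0,\ell\}$ one has $\dw^p=\ell^p|s-t|$, where $s,t$ are the masses at $\ell$. Thus any two non-Dirac measures have isometric neighbourhoods, even for different values of $\ell$. Over the real line, the exotic isometries of \cite{K} violate conclusion (2). We do not treat $p=1$, or geodesic spaces with one-dimensional open pieces.

The proof has three steps. In the first and main step we show that $\Phi$ preserves the number of points in the support. The transport cost from a measure with $n$ atoms is affine in some direction at the centre of any $n$-parameter affine family of measures. Arbitrarily near a measure with larger support, we construct a family in which this fails and whose affine structure is visible in the metric. In the second step we show that $\Phi$ preserves the weights of the atoms, by comparing the costs of making atoms collide. In the third step we deduce that $\Phi$ preserves the cost of every coupling, optimal or not. Atoms of very small weight can be placed anywhere in $X$ without leaving $U$, and this produces the global map $f$.

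Two earlier ideas are used. The configuration \eqref{eq:right} and its use for recognizing a linear midpoint are due to Lenze \cite[Section 2]{L2}. Our Proposition \ref{prop:mix} is a version of his Lemma 2.4 with several parameters and a background measure, and the use of a unique extremum in Lemma \ref{lem:pairs} follows his Lemma 2.6. The study of measures with fixed weights as weighted products, including the constancy of weights along rectifiable curves, comes from the two-point case in \cite[Section 4]{ACL}. We prove what we need of both. Neither the global classification of \cite{L2} nor a de Rham decomposition theorem is used.

Section \ref{sec:mix} recognizes certain convex combinations in terms of the metric. The three steps are carried out in Sections \ref{sec:support}, \ref{sec:weights} and \ref{sec:rigid}.

\section{Metric recognition of convex combinations}\label{sec:mix}

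Throughout the paper $X$ is thick, $c=d^p$ and $C=\dw^p$. Mixing optimal plans gives
\begin{equation}\label{eq:convex}
C\Big(\sum_i\lambda_i\rho_i,\tau\Big)\le\sum_i\lambda_i\,C(\rho_i,\tau)
\end{equation}
for every convex combination. In particular, balls in a Wasserstein space are convex. In this section we find families of measures for which \eqref{eq:convex} nearly determines the convex combination. We begin with a localization principle.

\begin{lemma}\label{lem:local}
Let $b$ be a finite measure with finite $p$-th moment, and let $D_1,\dots,D_n$ be bounded closed sets with
\begin{equation}\label{eq:sep}
\diam D_r<\dist\Big(D_r,\ \supp b\cup\bigcup_{r'\ne r}D_{r'}\Big)\qquad\text{for all }r.
\end{equation}
Let $\alpha_r,\alpha_r'$ be measures on $D_r$ of equal finite mass. Then every optimal plan from $b+\sum\alpha_r$ to $b+\sum\alpha'_r$ leaves $b$ in place and moves each $\alpha_r$ to $\alpha'_r$.
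\end{lemma}

\begin{proof}
In any plan, the mass leaving $D_r$ equals the mass entering $D_r$. Keep the part of the plan that lies in the sets $D_r\times D_r$, match the remaining sources in $D_r$ with the remaining targets in $D_r$, and leave $b$ in place. By \eqref{eq:sep} this strictly lowers the cost, unless the plan already has the stated form.
\end{proof}

Thickness enters through the next lemma. An \emph{inner point} of a geodesic segment is a point other than its endpoints. A \emph{tripod} is a union of three arcs that meet only at a common endpoint.

\begin{lemma}\label{lem:triangle}
Let $q$ be an inner point of a geodesic segment $\gamma\subset X$. Every neighbourhood of $q$ contains a tripod, and three distinct points $u,v,w$ with $u,v\in\gamma$ and
\begin{equation}\label{eq:right}
c(u,w)+c(w,v)=c(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Choose $z\notin\gamma$ very close to $q$, and let $q'$ be a point of $\gamma$ nearest to $z$. Then $q'$ is an inner point close to $q$, and a geodesic from $q'$ to $z$ meets $\gamma$ only at $q'$. This gives the tripod. Let $u,v\in\gamma$ lie on opposite sides of $q'$, at distance $\delta<d(z,q')/2$ from it. The function $c(u,\cdot)+c(\cdot,v)$ equals $2\delta^p<c(u,v)$ at $q'$ and exceeds $c(u,v)$ at $z$. So \eqref{eq:right} holds at some point $w\neq q'$ of the geodesic from $q'$ to $z$.
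\end{proof}

Let $u,v,w$ be distinct points satisfying \eqref{eq:right}. Put $L=d(u,v)$, $A=d(u,w)$ and $B=d(w,v)$, so that $A,B<L$. Fix $t>0$ with $4tL<A$. We call $(u,v,w,t)$ a \emph{switch}, and $D=\overline B(u,2L)$ its ball. Write
$$
I_t(x,z)=\{y:\ d(x,y)=t\,d(x,z),\ d(y,z)=(1-t)\,d(x,z)\}.
$$
The four \emph{corners} of the switch and their signs are
$$
E_1=I_t(u,v),\quad E_2=I_t(u,w),\quad E_3=I_t(w,v),\quad E_4=\{w\},\qquad (e_1,e_2,e_3,e_4)=(1,-1,-1,1).
$$
The two \emph{rows} $E_1\cup E_2\subset\overline B(u,tL)$ and $E_3\cup E_4\subset\overline B(w,tL)$ lie in $D$. They have diameter at most $2tL$ and are more than $2tL$ apart. Also $\dist(E_1,E_2)\ge t(L-A)>0$, and every point of $E_3$ is at distance $tB$ from $w$.

The distance between $E_1$ and $E_2$ need not be attained. With each switch we therefore fix sequences $x_j^N\in E_j$ such that
$$
d(x_1^N,x_2^N)\to\dist(E_1,E_2),\qquad c(\cdot,x_j^N)\to g_j\ \text{ pointwise on }X
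$$
for some continuous functions $g_j$. This is possible by a diagonal argument, since $X$ is separable and distance functions are $1$-Lipschitz. By dominated convergence, $c(\cdot,x_j^N)\to g_j$ in $L^1(\mu)$ for every $\mu\in\Wp(X)$.

A switch can be chosen so that one corner is singled out by two given sets.

\begin{lemma}\label{lem:adapted}
Let $G,G'\subset X$, and let $z\in G$, $z'\in G'$ satisfy $d(z,z')=\dist(G,G')>0$. Let $q$ be an inner point of a geodesic $\gamma$ from $z$ to $z'$. Every neighbourhood of $q$ contains the ball of a switch for which the four numbers
$$
J_j=\inf_Gg_j-\inf_{G'}g_j
$$
have their minimum, or their maximum, at exactly one index.
\end{lemma}

\begin{proof}
Take $u,v,w$ close to $q$ as in Lemma \ref{lem:triangle}. The function $J=\dist(\cdot,G)^p-\dist(\cdot,G')^p$ is strictly increasing along $\gamma$, so $J(u)\neq J(v)$. Exchanging $u$ and $v$ if necessary, we have $J(w)\ne J(u)$. Exchanging $G$ and $G'$ if necessary, $v$ lies between $u$ and $z'$. Put $a=d(z,u)$ and $a'=d(u,z')$.

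For $x\in E_1$ we have $d(z,x)\le a+tL$ and $d(x,z')\le a'-tL$. Since $\dist(G,G')=a+a'$, no point of $G$ or $G'$ is closer to $x$ than the respective bound. For $x\in E_2$ we have $d(z,x)\le a+tA$ and $\dist(x,G')\ge a'-tA$. Therefore
$$
J_2\le(a+tA)^p-(a'-tA)^p<(a+tL)^p-(a'-tL)^p=J_1 .
$$
As $t\to0$, the numbers $J_1,J_2$ tend to $J(u)$, and $J_3,J_4$ tend to $J(w)$. So for small $t$ either $J_2$ is the unique minimum or $J_1$ is the unique maximum.
\end{proof}

A \emph{probe} consists of $n$ switches, whose data carry an index $r$, a measure $b$ with finite $p$-th moment, and masses $m_{rj}>0$. We require that $b(X)+\sum m_{rj}=1$ and that $b$ and the balls $D_r$ satisfy \eqref{eq:sep}. Let $\mathcal M$ be the set of all measures $b+\sum_r\tau_r$ where $\tau_r$ is a measure on $D_r$ of mass $\sum_jm_{rj}$. Put $\eps=\min m_{rj}$, and for $s\in[-\eps,\eps]^n$ define
$$
m_{rj}(s)=m_{rj}+s_re_j,\qquad \rho^N_s=b+\sum_{r,j}m_{rj}(s)\,\delta_{x^N_{rj}}\in\mathcal M .
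$$

\begin{proposition}\label{prop:mix}
For every probe there are numbers $\zeta_N\to0$ with the following property. Let $\bar s=\sum\lambda_is^i$ be a convex combination of points of $[-\eps,\eps]^n$, and let $\eta\in\Wp(X)$ satisfy
\begin{equation}\label{eq:mix}
C(\eta,\tau)\le\sum_i\lambda_i\,C(\rho^N_{s^i},\tau)\qquad\text{for all }\tau\in\mathcal M .
\end{equation}
If all the switches have the same parameter $t$, then $\dw(\eta,\rho^N_{\bar s})\le\zeta_N$.
\end{proposition}

The proof of Lemma \ref{lem:adapted} works for all sufficiently small $t$. So we can, and from now on always do, choose the same $t$ for all switches of a probe.

\begin{proof}
We first test \eqref{eq:mix} with
\begin{align*}
\tau^0&=b+\sum_r\big((m_{r1}+m_{r2})\delta_{u_r}+(m_{r3}+m_{r4})\delta_{w_r}\big),\\
\tau^1&=b+\sum_r\big((m_{r1}+m_{r3})\delta_{v_r}+(m_{r2}+m_{r4})\delta_{w_r}\big).
\end{align*}
By Lemma \ref{lem:local}, an optimal plan from $\tau^0$ to $\tau^1$ leaves $b$ in place. For some $\sigma\in\R^n$ it gives the masses $m_{rj}+\sigma_re_j$ to the pairs $(u_r,v_r)$, $(u_r,w_r)$, $(w_r,v_r)$, $(w_r,w_r)$. By \eqref{eq:right} all these plans have the same cost. Hence $C(\tau^0,\rho_s^N)\le t^pC(\tau^0,\tau^1)$ and $C(\rho^N_s,\tau^1)\le(1-t)^pC(\tau^0,\tau^1)$. By \eqref{eq:mix} the same bounds hold for $\eta$.

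Glue optimal plans from $\tau^0$ to $\eta$ and from $\eta$ to $\tau^1$ to obtain a random triple $(x,y,z)$. Equality must hold in the triangle inequality and in Minkowski's inequality. So $(x,z)$ is an optimal plan, and $y\in I_t(x,z)$ almost surely. It follows that
$$
\eta=b+\sum_{r,j}\eta_{rj},\qquad \eta_{rj}\text{ a measure on }E_{rj}\text{ of mass }m_{rj}+\sigma_re_j,
$$
for some $\sigma\in\R^n$.

Next we test with $\rho^N_{\eps\omega}$, where $\omega\in\{-1,1\}^n$. By Lemma \ref{lem:local}, an optimal plan from $\eta$ to this measure preserves every row. Consider a row $E\cup E'$ of the $r$-th switch, where $E$ is the corner of sign $\omega_r$. Let $x\in E$ and $x'\in E'$ be its two chosen points, and put $\kappa=\dist(E,E')^p$. Fix $\alpha\in(0,1]$ so that $\alpha\diam(E\cup E')^p\le\kappa$ for all rows. Checking the four cases, we find
$$
c(y,z)\ge\kappa\big(\mathbf 1_{\{x\}}(z)-\mathbf 1_E(y)\big)+\alpha\,\mathbf 1_E(y)\,c(y,x)\qquad(y\in E\cup E',\ z\in\{x,x'\}).
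$$
Let $K_r$ be the sum of the two values of $\kappa$ for the $r$-th switch. Integration gives
$$
C(\eta,\rho^N_{\eps\omega})\ge\sum_rK_r(\eps-\omega_r\sigma_r)+\alpha\sum_{r,j:\,e_j=\omega_r}\int c(\cdot,x^N_{rj})\,d\eta_{rj}.
$$
On the other hand, moving mass within the rows gives
$$
C(\rho_s^N,\rho^N_{\eps\omega})\le\sum_rK_r(\eps-\omega_rs_r)+2\eps\theta_N,\qquad
\theta_N=\sum_r\big(c(x^N_{r1},x^N_{r2})-\dist(E_{r1},E_{r2})^p\big)\to0 .
$$
Thus \eqref{eq:mix} yields
$$
\sum_rK_r\omega_r(\bar s_r-\sigma_r)+\alpha\sum_{r,j:\,e_j=\omega_r}\int c(\cdot,x^N_{rj})\,d\eta_{rj}\le2\eps\theta_N .
$$
A suitable choice of $\omega$ gives $\sum K_r|\bar s_r-\sigma_r|\le2\eps\theta_N$. Adding the inequalities for $\omega$ and $-\omega$ shows that moving every $\eta_{rj}$ to $x_{rj}^N$ costs at most $4\eps\theta_N/\alpha$. These two estimates prove the proposition.
\end{proof}

\section{Local recognition of finitely supported measures}\label{sec:support}

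In this section we use probes to count the points of the support. We write $|Z|\in\mathbb N\cup\{\infty\}$ for the number of points of a set $Z$.

\begin{proposition}\label{prop:count}
Let $X$ be thick, let $Y$ be a complete separable metric space, and let $\Phi:U\to V$ be an isometry between open subsets of $\Wp(X)$ and $\Wp(Y)$. Then $|\supp\mu|\le|\supp\Phi(\mu)|$ for every $\mu\in U$.
\end{proposition}

For the rest of the section, fix $\mu\in U$ with $|\supp\Phi(\mu)|=n<\infty$, and put $Z=\supp\mu$. Choose $R>0$ with $B(\mu,R)\subset U$ and $B(\Phi(\mu),R)\subset V$, so that $\Phi$ maps the first ball onto the second. Given a probe, set
$$
F(s)=\lim_{N\to\infty}C(\mu,\rho_s^N).
$$
The limit exists uniformly in $s$, because the terms with indices $N$ and $N'$ differ by at most $\sum_{r,j}\|c(\cdot,x_{rj}^N)-c(\cdot,x_{rj}^{N'})\|_{L^1(\mu)}$. In particular $F$ is continuous. The assumption on $\Phi(\mu)$ is used only in the following lemma.

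\begin{lemma}\label{lem:flat}
If a probe has $n$ switches and $\mathcal M\subset B(\mu,R)$, then there is $s$ with $\|s\|_\infty=\eps/n$ and
$F(s)+F(-s)\le2F(0)$.
\end{lemma}

\begin{proof}
Fix $N$, and let $\mathbf i_1,\dots,\mathbf i_n$ be the standard basis of $\R^n$. For $\xi\in[-1,1]^n$ put
$$
\nu_\xi=\sum_{r=1}^n\Big(\frac{1+\xi_r}{2n}\,\Phi(\rho^N_{\eps\mathbf i_r})+\frac{1-\xi_r}{2n}\,\Phi(\rho^N_{-\eps\mathbf i_r})\Big)\in B(\Phi(\mu),R).
$$
By \eqref{eq:convex} in $\Wp(Y)$, the measure $\Phi^{-1}(\nu_\xi)$ satisfies \eqref{eq:mix} with $\bar s=\eps\xi/n$. So it lies within $\zeta_N$ of $\rho^N_{\eps\xi/n}$.

Disintegrate an optimal plan from $\nu_0$ to $\Phi(\mu)$ into a Markov kernel $P$ from $Y$ to $\supp\Phi(\mu)$. The signed measure $\nu_\xi P-\Phi(\mu)$ depends linearly on $\xi$. It has total mass zero and lives on $n$ points, so it vanishes for some $\xi$ with $\|\xi\|_\infty=1$. Then $P$ transports both $\nu_\xi$ and $\nu_{-\xi}$ to $\Phi(\mu)$, and the two costs add up to $2C(\Phi(\mu),\nu_0)$. Hence
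$$
C(\mu,\Phi^{-1}(\nu_\xi))+C(\mu,\Phi^{-1}(\nu_{-\xi}))\le2\,C(\mu,\Phi^{-1}(\nu_0)).
$$
Let $N\to\infty$ along a subsequence for which $\xi$ converges.
\end{proof}

Our probes will come from decompositions $\mu=b+\sum\mu_{rj}$, where $\mu_{rj}$ has mass $m_{rj}$. Leaving $b$ in place gives
\begin{equation}\label{eq:upper}
F(0)\le\sum_{r,j}\int g_{rj}\,d\mu_{rj}.
\end{equation}
For lower bounds we use weak duality. Let $\varphi,\chi$ be bounded Borel functions on $Z$ and let $\psi_{rj}\in\R$. Suppose that $\varphi(z)+\chi(z')\le c(z,z')$ and $\varphi(z)+\psi_{rj}\le g_{rj}(z)$ for all $z,z'\in Z$. Integrating against optimal plans and letting $N\to\infty$, we get
\begin{equation}\label{eq:lower}
F(s)\ge\int\varphi\,d\mu+\int\chi\,db+\sum_{r,j}m_{rj}(s)\,\psi_{rj}.
\end{equation}

\subsection{First case: close pairs of points}

\begin{lemma}\label{lem:pairs}
Let $0<\delta<R/12$. There do not exist $n$ pairs $\{z_r,z_r'\}\subset Z$ with $0<d(z_r,z'_r)\le\delta$ such that different pairs are at distance at least $20\delta$ from each other.
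\end{lemma}

\begin{proof}
Suppose that such pairs exist. We first work with one pair and omit the index $r$. Apply Lemma \ref{lem:adapted} to $G=\{z\}$ and $G'=\{z'\}$, with $L<\delta/2$. Exchanging $z$ and $z'$ if necessary, $J_j=g_j(z)-g_j(z')$ has a unique minimum, at an index $k$. The ball $D$ lies in $B(z',2\delta)$.

Let $0<\zeta\le\delta$. We apply Kantorovich duality \cite[Theorem 5.10]{Villani} to the transport of $\mu|_{B(z',\zeta)}$ to three equal masses, indexed by $j\ne k$, with costs $g_j$. This gives numbers $\psi_j$, $j\ne k$, and a splitting of $\mu|_{B(z',\zeta)}$ into three parts of positive mass. The $j$-th part is concentrated on the set where $g_j-\psi_j$ equals
$$
P^*=\min_{i\neq k}(g_i-\psi_i).
$$
Add a constant to the $\psi_j$ so that $P^*(z')=0$. Then $\psi_j\le g_j(z')$, and so $P^*(z)\ge\min_{j\ne k}J_j$. The function $S=g_k-P^*$ therefore satisfies
$$
S(z')-S(z)\ge\min_{j\ne k}J_j-J_k>0 .
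$$
The oscillation of $S$ on a set is at most twice the largest oscillation of the $g_j$ there, whatever the $\psi_j$. Hence, if $\zeta$ was chosen small enough, $\sup_{B(z,\zeta)}S<\inf_{B(z',\zeta)}S$. Put $\Lambda=(6\delta)^p$. Avoiding countably many values, choose $\psi_k$ strictly between this supremum and this infimum, with
\begin{equation}\label{eq:noties}
\mu(\{S=\psi_k\})=\mu(\{g_k=\psi_k+\Lambda\})=0 .
\end{equation}

Let $P=\min_{j}(g_j-\psi_j)$ and $\Omega=\{P<\Lambda\}$. We have $\psi_j\le g_j(z')\le(2\delta)^p$ for all $j$, and $\psi_j=g_j(z')\ge0$ for some $j$. Consequently
$$
(d(x,z')-2\delta)_+^p-(2\delta)^p\le P(x)\le(d(x,z')+2\delta)^p,
$$
which gives $B(z',4\delta)\subset\Omega\subset B(z',10\delta)$. Split $\mu|_\Omega$ into measures $\mu_j$ concentrated on $\{g_j-\psi_j=P\}$, using the earlier splitting on $B(z',\zeta)$. All four have positive mass, since $\mu_k$ contains $\mu|_{B(z,\zeta)}$.

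Do this for every $r$. The sets $\Omega_r$ are disjoint. Let $b$ be the restriction of $\mu$ to the complement of their union. Then \eqref{eq:sep} holds, and every element of $\mathcal M$ is within $12\delta<R$ of $\mu$. Let $s$ be given by Lemma \ref{lem:flat}.

Apply \eqref{eq:lower} with $\chi=0$, the numbers $\psi_{rj}+\Lambda$, and
$$
\varphi=\min\Big\{0,\ \min_{r,j}(g_{rj}-\psi_{rj}-\Lambda)\Big\}.
$$
At the parameter $0$, this lower bound equals the upper bound \eqref{eq:upper}. Writing $l(s)=\sum_{r,j}s_re_j\psi_{rj}$, we obtain $F(-s)\ge F(0)-l(s)$.

Now choose $r$ with $s_r\ne0$, let $k$ be its distinguished index, and replace $\psi_{rk}$ by $\psi_{rk}+\vartheta$. By \eqref{eq:noties}, at $\mu$-almost every point the term $(r,k)$ is either the only minimizing term in $\varphi$, or not minimizing. By dominated convergence, $\int\varphi\,d\mu$ changes by $-\vartheta m_{rk}+o(\vartheta)$. So \eqref{eq:lower} gives
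$$
F(s)\ge F(0)+l(s)+\vartheta s_re_k+o(\vartheta).
$$
For small $\vartheta$ of the appropriate sign we get $F(s)+F(-s)>2F(0)$, a contradiction.
\end{proof}

For $z\in Z$ put $\gap(z)=\dist(z,Z\setminus\{z\})$. Lemma \ref{lem:pairs} has two consequences:
\begin{enumerate}
\item[(a)] $Z$ has fewer than $n$ non-isolated points;
\item[(b)] every sequence $z_i\in Z$ with $\gap(z_i)\to0$ has a convergent subsequence.
\end{enumerate}
For (b), recall that in a complete space a sequence without convergent subsequences has a uniformly separated subsequence.

\subsection{Second case: isolated points}

Distant atoms of $\mu$ cannot be brought together without leaving $U$. Instead we place switches of very small mass between them, at points where two parts of $Z$ compete to supply this mass. The next lemma finds such points.

\begin{lemma}\label{lem:forest}
Suppose that $|Z|>n$. Then there are a partition of $Z$ into finitely many blocks, numbers $h_G$ indexed by the blocks with
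\begin{equation}\label{eq:offset}
|h_G-h_{G'}|<\dist(G,G')^p\qquad(G\ne G'),
\end{equation}
and $n$ pairs of blocks $\{G_r,G_r'\}$ forming the edges of a forest, with the following property. The distance between $G_r$ and $G_r'$ is realized by a geodesic, and at some inner point $q_r$ of it the minimum over $G$ of $\dist(q_r,G)^p-h_G$ is attained exactly at $G_r$ and $G'_r$.
\end{lemma}

\begin{proof}
For $|h-h'|<a^p$, define $\ell=\ell(a,h,h')$ by
$$
(\ell+h)^{1/p}+(\ell+h')^{1/p}=a .
$$
Both summands are positive. The function $\ell$ is continuous, increasing in $a$, and strictly decreasing in $h$ and in $h'$.

Suppose that a partition and numbers satisfying \eqref{eq:offset} are given. Assign the level $\ell(\dist(G,G'),h_G,h_{G'})$ to the edge $\{G,G'\}$ of the complete graph on the blocks. After an arbitrarily small change of the $h_G$, all levels are distinct. Consider an edge $\{G,G'\}$ of the minimal spanning tree, of level $\ell$, for which $\dist(G,G')$ is realized by a geodesic. Let $q$ be the point of this geodesic with $\dist(q,G)^p-h_G=\dist(q,G')^p-h_{G'}=\ell$. If a third block had $\dist(q,G'')^p-h_{G''}\le\ell$, the edges $\{G,G''\}$ and $\{G',G''\}$ would have levels at most $\ell$. Then $\{G,G'\}$ would be the highest edge of a triangle, which is impossible in a minimal spanning tree. So it suffices to find $n$ edges of the tree for which the distance is attained.

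If $Z$ is finite, take singletons as blocks and small numbers $h_G$.

If $Z$ is infinite, use (a) to choose distinct isolated points $z_1,\dots,z_{2n}$. Call $i$ \emph{bad} if $z_i$ has no nearest point in $Z\setminus\{z_i\}$. For bad $i$, a minimizing sequence has no convergent subsequence, so by (b) the gaps of its terms are eventually bounded away from zero. Fix $\delta>0$ smaller than these bounds and than every $\gap(z_i)$. For bad $i$, choose a term $z_i'$ of the minimizing sequence with $\gap(z_i')>\delta$ and
$$
\ell\big(d(z_i,z_i'),h,\delta^p/2\big)<\ell\big(\gap(z_i),h,0\big)\qquad\text{for all }h\in[\delta^p/2,\delta^p].
$$
The blocks are the singletons formed by the $z_i$ and these $z_i'$, and the rest $K$ of $Z$. Take $h_K=0$. For the singletons take values $h_G\in(\delta^p/2,\delta^p)$ that make all levels distinct.

The lowest edge at $\{z_i\}$ belongs to the tree. If it leads to a singleton, its distance is attained. Suppose that it leads to $K$. Then $i$ is not bad, by the choice of $z'_i$. Moreover a nearest point to $z_i$ lies in $K$, since otherwise its singleton would give a lower edge. So the distance is attained in this case too. The lowest edges at the $2n$ vertices $\{z_i\}$ include at least $n$ distinct edges.
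\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Suppose that $|Z|>n$, and take the data of Lemma \ref{lem:forest}. The points $q_r$ are distinct, and by \eqref{eq:offset} they do not belong to $Z$. Use Lemma \ref{lem:adapted} for $G_r,G_r'$ to choose a switch very close to $q_r$. Then \eqref{eq:sep} holds for every $b\le\mu$.

Choose $\lambda_r$ strictly between the unique extreme value among $J_{r1},\dots,J_{r4}$ and the other three. As the switch shrinks to $q_r$, the number $\lambda_r$ tends to $h_{G_r}-h_{G'_r}$. The edges form a forest, so a small change of $h$ achieves $h_{G_r}-h_{G_r'}=\lambda_r$ for all $r$. If the switches are close enough to the $q_r$, then \eqref{eq:offset} persists, and for each corner the minimum over $G$ of $\inf_Gg_{rj}-h_G$ is attained at a unique block $G(r,j)\in\{G_r,G_r'\}$. One corner of the $r$-th switch is assigned to one of these two blocks, and three corners to the other. Choose $\vartheta>0$ such that \eqref{eq:offset} and the blocks $G(r,j)$ are unchanged for all $h'$ with $\|h'-h\|_\infty\le\vartheta$.

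Put $\gamma_{rj}=\inf_{G(r,j)}g_{rj}$ and fix $0<\zeta<\vartheta/(8n^2)$. The set of $z\in G(r,j)$ with $g_{rj}(z)<\gamma_{rj}+\zeta$ is bounded, non-empty and open in $Z$. For small $\eps>0$ it therefore carries a measure $\mu_{rj}\le\mu/(4n)$ of mass $\eps$. With $b=\mu-\sum\mu_{rj}$ we obtain a probe, and $\mathcal M\subset B(\mu,R)$ if $\eps$ is small. By \eqref{eq:upper},
$$
F(0)\le\eps\sum_{r,j}\gamma_{rj}+4n\eps\zeta .
$$

Regard $h'$ as a function on $Z$, and apply \eqref{eq:lower} with $\varphi=h'$, $\chi=-h'$ and $\psi_{rj}=\gamma_{rj}-h'_{G(r,j)}$. This gives
$$
F(s)\ge\sum_{r,j}m_{rj}(s)\gamma_{rj}-\sum_Gh'_GN_G(s),\qquad N_G(s)=\sum_{r,j:\,G(r,j)=G}s_re_j .
$$
The $r$-th switch contributes $s_r$ to one of $N_{G_r},N_{G'_r}$ and $-s_r$ to the other. Summing over one side of an edge of the forest shows that $\sum_G|N_G(s)|\ge\|s\|_\infty$. Use $h'_G=h_G-\vartheta\operatorname{sgn}N_G(s)$ to bound $F(s)$, and $h'=h$ to bound $F(-s)$. For $\|s\|_\infty=\eps/n$ we get
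$$
F(s)+F(-s)-2F(0)\ge\vartheta\eps/n-8n\eps\zeta>0,
$$
contradicting Lemma \ref{lem:flat}.
\end{proof}

\section{Upgrading to the weights of the atoms}\label{sec:weights}

From now on $X$ and $Y$ are both thick, and $\Phi:U\to V$ is an isometry between open sets. Applying Proposition \ref{prop:count} to $\Phi$ and to $\Phi^{-1}$, we have
\begin{equation}\label{eq:card}
|\supp\Phi(\mu)|=|\supp\mu|\qquad(\mu\in U).
\end{equation}
We say that $R>0$ is \emph{admissible} for $\mu$ if $B(\mu,R)\subset U$ and $B(\Phi(\mu),R)\subset V$.

For positive weights $m=(m_1,\dots,m_k)$ with sum $1$ and $x,x'\in X^k$, put
$$
q_m(x)=\sum_im_i\delta_{x_i},\qquad d_m(x,x')=\Big(\sum_im_i\,c(x_i,x_i')\Big)^{1/p}.
$$
The metric $d_m$ is geodesic and $q_m$ is $1$-Lipschitz. Lemma \ref{lem:local}, applied to small balls around the distinct coordinates of $x$, shows that
\begin{equation}\label{eq:pointwise}
\dw(q_m(x),q_m(x'))=d_m(x,x')\qquad\text{for all $x'$ sufficiently close to $x$.}
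\end{equation}
We call $m$ \emph{generic} if different subsets of the indices have different total weights. In that case $q_m$ is injective. It is even a homeomorphism onto a closed set: if $q_m(x^N)$ converges, then by tightness $x^N$ stays in a compact set.

For $O\subset X^k$, let $O^*$ be the set of points of $O$ with pairwise distinct coordinates. In a thick space atoms can pass each other, in the following sense.

\begin{lemma}\label{lem:connected}
If $O\subset X^k$ is open and connected, then $O^*$ is connected and dense in $O$.
\end{lemma}

\begin{proof}
Density holds because $X$ has no isolated points. It then suffices to prove connectedness for a basis of open sets. We use products of balls, any two of which are equal or disjoint. This reduces the claim to $O=B^k$ for a ball $B\subset X$.

By Lemma \ref{lem:triangle}, $B$ contains a tripod. Attaching arcs to it one at a time, we find a finite tree in $B$ that contains two given configurations and has a vertex of degree at least three. In such a tree, $k$ distinct points can be gathered without collisions on one edge at this vertex. They can then be put in any order, using two other edges as sidings.
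\end{proof}

\begin{lemma}\label{lem:lift}
Let $m,m'$ be generic weights of length $k$, let $\Phi(q_m(x^0))=q_{m'}(y^0)$, and let $R$ be admissible for $q_m(x^0)$. Let $O\subset(X^k,d_m)$ and $O'\subset(Y^k,d_{m'})$ be the open balls of radius $R$ around $x^0$ and $y^0$. Suppose that
$$
\Phi(q_m(O))\subset q_{m'}(Y^k),\qquad\Phi^{-1}(q_{m'}(O'))\subset q_m(X^k).
$$
Then $\Psi=q_{m'}^{-1}\circ\Phi\circ q_m$ is a homeomorphism of $O$ onto $O'$ that preserves the distance to the centre. It maps every sufficiently small ball around a point of $O$ isometrically onto a ball.
\end{lemma}

\begin{proof}
The map $\Psi$ is continuous. So by \eqref{eq:pointwise}, for each $x\in O$ we have $d_{m'}(\Psi x,\Psi x')=d_m(x,x')$ for all $x'$ close to $x$. It follows that $\Psi$ is $1$-Lipschitz along every geodesic contained in $O$. The same holds for $q_m^{-1}\circ\Phi^{-1}\circ q_{m'}$ on $O'$. All the assertions follow by applying this to geodesics from the centres and to geodesics between nearby points.
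\end{proof}

\begin{proposition}\label{prop:weights}
If $\mu\in U$ has finite support, then the atoms of $\Phi(\mu)$ and the atoms of $\mu$ have the same weights, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $\mu$ have $k-2$ atoms, and let $2R$ be admissible for $\mu$. Among the measures with exactly $k$ atoms, those with generic weights form an open dense set. By \eqref{eq:card}, $\Phi$ is a homeomorphism between the sets of $k$-atom measures in $U$ and in $V$. We add to $\mu$ two very light atoms at two fixed new points and perturb the result slightly. This gives a measure $\mu'=q_m(x)$ with $k$ atoms, as close to $\mu$ as we wish, such that both $m$ and the weights $m'$ of $\Phi(\mu')$ are generic. The light atoms have the indices $1$ and $2$.

Put $x^i=(x_i,x_i,x_3,\dots,x_k)$ for $2\le i\le k$, and let $O$ be the $d_m$-ball of radius $R$ around $x^2$. If $m_1,m_2$ and the perturbation are small, then $R$ is admissible for $q_m(x^2)$, and $O$ contains $x$ and all the $x^i$. We will show that $m'$ is a permutation of $m$.

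\smallskip
\emph{Step 1: lifting $\Phi$.} For $\tilde x\in O^*$ the measure $\Phi(q_m(\tilde x))$ has exactly $k$ atoms. As $\tilde x$ varies in a small ball, there is exactly one atom in each of $k$ fixed, mutually separated balls of $Y$. Moving mass between these balls has a definite cost. So the weights at two nearby points $\tilde x,\hat x$ differ by at most a constant times $d_m(\tilde x,\hat x)^p$. Since $p>1$, subdividing a geodesic shows that the weights are locally constant. By Lemma \ref{lem:connected} they equal $m'$, up to order, on all of $O^*$. As $q_{m'}(Y^k)$ is closed, it contains $\Phi(q_m(O))$. The same argument applies to $\Phi^{-1}$ on the ball $O'$ of radius $R$ around $q_{m'}^{-1}\Phi(q_m(x^2))$. So Lemma \ref{lem:lift} gives a map $\Psi:O\to O'$. By \eqref{eq:card}, $\Psi$ preserves the number of distinct coordinates.

\smallskip
\emph{Step 2: matching the collisions.} In $X^k$ and in $Y^k$, let $\Delta_{jl}$ be the set where the coordinates $j$ and $l$ agree. Let $\Delta_{jl}^\circ$ be the part of it where no other coincidence occurs. The sets $\Delta^\circ_{jl}$ partition the set of configurations with $k-1$ distinct coordinates into relatively closed parts. A ball centred on $\Delta_{jl}$ meets $\Delta_{jl}$ in a ball of a weighted product of $k-1$ factors. By Lemma \ref{lem:connected} it meets $\Delta^\circ_{jl}$ in a connected set, which is dense in that ball. In particular $\Psi$ maps $\Delta^\circ_{12}\cap O$ into a single set $\Delta^\circ_{jl}$. After relabelling $m'$, this set is $\Delta_{12}^\circ$.

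Fix $i\ge3$. In a small ball around $x^i$, the configurations with $k-1$ distinct coordinates form exactly three components. The point $\Psi(x^i)$ has $k-2$ distinct coordinates. If it had two double coincidences, there would be only two components. So it has one triple coincidence, with indices $1,2,i'$ for some $i'\ge3$. Every bijection between the pairs of two three-element sets is induced by a bijection of the sets. Hence there is a bijection $j\mapsto j'$ from $\{1,2,i\}$ to $\{1,2,i'\}$, with $\{1',2'\}=\{1,2\}$, such that near $x^i$ the map $\Psi$ takes $\Delta_{jl}$ onto $\Delta_{j'l'}$.

\smallskip
\emph{Step 3: the cost of a collision.} Minimizing over the meeting point, which can be taken on a geodesic, we find
$$
d_m(\tilde x,\Delta_{jl})=a(m_j,m_l)\,d(\tilde x_j,\tilde x_l),\qquad a(s,t)=\big(s^{-1/(p-1)}+t^{-1/(p-1)}\big)^{-(p-1)/p}.
$$
Thus for $\tilde x$ near $x^i$, $\tilde y=\Psi(\tilde x)$ and distinct $j,l\in\{1,2,i\}$,
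$$
a(m_j,m_l)\,d(\tilde x_j,\tilde x_l)=a(m'_{j'},m'_{l'})\,d(\tilde y_{j'},\tilde y_{l'}).
$$
Choose $\tilde x$ so that exactly two of these three coordinates agree. Then the corresponding coordinates of $\tilde y$ agree. So the ratio $a(m'_{j'},m'_{l'})/a(m_j,m_l)$ is the same for the other two pairs. Varying the choice, it is the same for all three pairs. Three numbers are determined by their pairwise sums, so the formula for $a$ gives $\lambda>0$ with $m'_{j'}=\lambda m_j$ for $j\in\{1,2,i\}$.

The factor $\lambda=(m_1'+m_2')/(m_1+m_2)$ does not depend on $i$. The $m_i$ are distinct, so $i\mapsto i'$ is a permutation of $\{3,\dots,k\}$. Summing the weights gives $\lambda=1$, and $m'$ is a permutation of $m$.

\smallskip
Finally let $\mu'\to\mu$. By \eqref{eq:card}, $\Phi(\mu)$ has $k-2$ atoms. A small ball around any of them must eventually contain one of the $k-2$ atoms of $\Phi(\mu')$ whose weights do not tend to zero, and hence exactly one. The proposition follows.
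\end{proof}

\section{Isometric rigidity using cross differences}\label{sec:rigid}

Fix $\mu_0\in U$ and $R>0$ such that $3R$ is admissible for $\mu_0$. Let $\mathcal G$ be the set of finitely supported measures in $B(\mu_0,R)$ whose weights are pairwise distinct. It is dense in this ball, and every finite subset of $X$ is contained in the support of one of its elements. By Proposition \ref{prop:weights}, $\Phi(\mathcal G)$ is the analogous subset of $B(\Phi(\mu_0),R)$.

For $\mu\in\mathcal G$, let $f_\mu:\supp\mu\to\supp\Phi(\mu)$ be the unique bijection that preserves weights. By the argument at the end of the last proof, $f_\mu(x)$ varies continuously when the weights of $\mu$ are changed, or when an atom is added whose weight tends to zero.

\begin{lemma}\label{lem:couplings}
For all $\mu,\nu\in\mathcal G$ and every coupling $\pi$ between them,
$$
\int c(f_\mu x,f_\nu z)\,d\pi(x,z)=\int c(x,z)\,d\pi(x,z).
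$$
\end{lemma}

\begin{proof}
Let $x_i$ and $z_j$ be the atoms of $\mu$ and $\nu$. Suppose first that the cost of $\pi$ is less than $(2R)^p$ and that its entries $m=(\pi_{ij})$ are positive and generic. The configurations $(x_i)_{ij}$ and $(z_j)_{ij}$ represent $\mu$ and $\nu$ under $q_m$, and their $d_m$-distance is less than $2R$. By Proposition \ref{prop:weights}, Lemma \ref{lem:lift} applies with $m'=m$ and radius $2R$. As $q_m$ is injective, $\Psi$ sends the two configurations to $(f_\mu x_i)_{ij}$ and $(f_\nu z_j)_{ij}$. It preserves their distance, which is the required identity.

By perturbing the entries of $\pi$, and with them the weights of $\mu$ and $\nu$, we get the identity for all couplings of cost less than $(2R)^p$. These form a non-empty relatively open subset of the convex set of couplings. Both sides are linear in $\pi$, so they agree for every coupling.
\end{proof}

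It is convenient to express this in linear terms. On the finitely supported signed measures on $X$ of total mass zero, consider the symmetric bilinear form
$$
\langle\xi,\xi'\rangle=-\frac12\iint c\,d\xi\,d\xi' .
$$
It may be indefinite. Let $\mathsf V(X)$ be the quotient by its radical, and write $x-x'$ for the class of $\delta_x-\delta_{x'}$. Then
\begin{equation}\label{eq:quad}
\langle x-x',x-x'\rangle=c(x,x').
\end{equation}
For $x\in X$ and $v\in\mathsf V(X)$ there is thus at most one point $y$ with $y-x=v$. When it exists, we denote it by $x+v$. A relation $y-x=v$ with $v$ fixed is preserved under limits of $x$ and $y$, as one sees by pairing it with fixed vectors.

\begin{proposition}\label{prop:extend}
There is a linear bijection $T:\mathsf V(X)\to\mathsf V(Y)$, preserving the bilinear forms, such that every $f_\mu$, $\mu\in\mathcal G$, extends to an isometry of $X$ onto $Y$ with $f_\mu x-f_\mu x'=T(x-x')$ for all $x,x'\in X$.
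\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:couplings} to $\mu\otimes\nu$, and to its perturbation by a small multiple of $(\delta_x-\delta_{x'})\otimes(\delta_z-\delta_{z'})$. This gives
$$
\langle f_\mu x-f_\mu x',f_\nu z-f_\nu z'\rangle=\langle x-x',z-z'\rangle\qquad(x,x'\in\supp\mu,\ z,z'\in\supp\nu).
$$
Every finite subset of $X$ lies in some $\supp\nu$, and every finite subset of $Y$ lies in some $\supp\Phi(\nu)$. Since the forms are non-degenerate, $T(x-x')=f_\mu x-f_\mu x'$ does not depend on $\mu$. It defines a linear bijection that preserves the forms.

Fix $\mu\in\mathcal G$ and $x_0\in\supp\mu$, and put $y_0=f_\mu x_0$. Let $x\notin\supp\mu$. For small $t>0$, the measure $\mu_t=(1-t)\mu+t\delta_x$ lies in $\mathcal G$, and $f_{\mu_t}x-f_{\mu_t}x_0=T(x-x_0)$. By \eqref{eq:quad},
$$
d(f_{\mu_t}x,f_{\mu_s}x)=d(f_{\mu_t}x_0,f_{\mu_s}x_0)\to0\qquad(s,t\to0).
$$
So $f_{\mu_t}x$ converges, and its limit is $y_0+T(x-x_0)$. This point therefore exists for every $x\in X$. By symmetry, $x_0+T^{-1}(y-y_0)$ exists for every $y\in Y$. These two maps are mutually inverse, and they preserve distances by \eqref{eq:quad}.
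\end{proof}

Any two of the isometries $f_\mu$ thus differ by a translation by an element of the group
$$
H=\{v\in\mathsf V(X):\ x+v\text{ and }x+(-v)\text{ exist for every }x\in X\}.
$$
It remains to identify this group. For $p=2$ it turns out to be the Hilbert space factor of $X$, whose existence is known from \cite{FLS}. We give a direct argument.

\begin{lemma}\label{lem:hilbert}
If $p\ne2$, then $H=\{0\}$. If $p=2$, then $(H,\langle\cdot,\cdot\rangle)$ is a Hilbert space, and there is a splitting $X=X_0\times_2H$ in which $x\mapsto x+v$ is the translation of the second factor.
\end{lemma}

\begin{proof}
Let $0\ne v\in H$ and $x\in X$. Put $x_\pm=x+(\pm v)$ and $\lambda=d(x,x_+)>0$, so that $\langle v,v\rangle=\lambda^p$. By \eqref{eq:quad},
$$
c(x_-,x_+)=4\lambda^p,\qquad c(x_-,y)+c(x_+,y)=2c(x,y)+2\lambda^p\quad(y\in X).
$$
The first identity and the triangle inequality give $4\le2^p$. The second, at a midpoint $y$ of $x_-$ and $x_+$, gives $4\cdot2^{-p}\ge1$. Hence $p=2$.

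Let $p=2$, $0<t<1$ and $y\in I_t(x,x+v)$. We claim that $y-x=tv$. Expanding $c(y,x+v)$ gives $\langle y-x,v\rangle=t\lambda^2$. Fix $z\in X$, and for $x'\in X$ put
$$
\omega(x')=\langle x'-z,v\rangle/\lambda,\qquad P(x')=c(x',z)-\omega(x')^2 .
$$
Then $\omega(y)=\omega(x)+t\lambda$. As the integer $N$ tends to infinity,
$$
d(z,x'+Nv)=\sqrt{(N\lambda+\omega(x'))^2+P(x')}=N\lambda+\omega(x')+\frac{P(x')}{2N\lambda}+O(N^{-2}).
$$
The triangle inequalities
$$
d(z,y+Nv)\le d(z,x+Nv)+t\lambda,\qquad d(z,x+(N+1)v)\le d(z,y+Nv)+(1-t)\lambda
$$
now give $P(y)\le P(x)$ and $P(x)\le P(y)$. By \eqref{eq:quad}, the equality $P(y)=P(x)$ reads $\langle y-x,x-z\rangle=t\langle v,x-z\rangle$. Since $z$ is arbitrary, the claim follows.

Thus $H$ is a linear subspace, and the form is positive definite on it by \eqref{eq:quad}. Let $v_N$ be a Cauchy sequence in $H$. For each $x$, the points $x+v_N$ converge, and the difference $v$ between the limit and $x$ does not depend on $x$. The same argument for $-v_N$ gives $-v$. So $v\in H$ and $v_N\to v$, and $H$ is complete.

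Fix $x_0\in X$. Since $c(x+v,x_0)\ge0$ for all $v\in H$, we have $|\langle x-x_0,v\rangle|\le d(x,x_0)|v|$. So there is $\Pi(x)\in H$ with $\langle x-x_0,v\rangle=\langle\Pi(x),v\rangle$ for all $v\in H$. Put $X_0=\Pi^{-1}(0)$. By \eqref{eq:quad}, the map $(x,v)\mapsto x+v$ is an isometry of $X_0\times_2H$ onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be one of the isometries $f_\mu$ given by Proposition \ref{prop:extend}. For every $\mu\in\mathcal G$ there is $v_\mu\in H$ with
$$
\Phi(\mu)=f_\#(\mu+v_\mu),
$$
where $\mu+v$ denotes the translate of $\mu$ by $v$. If $p\neq2$, then $v_\mu=0$. By density, $\Phi=f_\#$ on $B(\mu_0,R)$.

Let $p=2$. Expanding the cost of an arbitrary coupling gives
\begin{equation}\label{eq:shift}
C(\mu+v,\nu+v')=C(\mu,\nu)-|\beta_\mu-\beta_\nu|^2+|\beta_\mu+v-\beta_\nu-v'|^2 .
\end{equation}
Hence $\beta_\mu\mapsto\beta_\mu+v_\mu$, $\mu\in\mathcal G$, is a well-defined distance-preserving map between two subsets of $H$. Both subsets are open, because small translates of an element of $\mathcal G$ or of $f_\#^{-1}\Phi(\mathcal G)$ stay in the same set. By polarization, the map extends to an affine isometry $I$ of $H$. By \eqref{eq:shift},
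$$
S_I(\mu)=\mu+\big(I(\beta_\mu)-\beta_\mu\big)
$$
is an isometry of $\mathcal W_2(X)$, with inverse $S_{I^{-1}}$. By density, $\Phi=f_\#\circ S_I$ on $B(\mu_0,R)$. If $Q$ is the inverse of the linear part of $I$, then $S_I=(\mathrm{id}\times I)_\#\circ\mathcal R_Q$. So $\Phi$ has the form (2) on this ball.

For any $p$, call an isometry \emph{standard} if it has the form $f_\#\circ S_I$, where $S_I$ is the identity if $p\ne2$. We have shown that $\Phi$ agrees with a standard isometry near every point of $U$.

We claim that two standard isometries $f_\#\circ S_I$ and $f'_\#\circ S_{I'}$ which agree on a ball coincide. Test them on the finitely supported measures in the ball with distinct weights. Any two points of $X$ lie in the support of such a measure, so $f$ and $f'$ induce the same map $\mathsf V(X)\to\mathsf V(Y)$. Hence $f'^{-1}\circ f$ is the translation by some $v\in H$. Then $I'=I+v$ on a non-empty open subset of $H$, and therefore everywhere. This proves the claim.

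Since $U$ is connected, a single standard isometry agrees with $\Phi$ on all of $U$. Applying this with $U=\Wp(X)$ shows that every global isometry is standard. So the claim also gives the uniqueness of the extension.
\end{proof}

\end{document}
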